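\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\si}{\sigma}
\newcommand{\be}{\beta}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\rr}{{\mathbf r}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title{Stallings' conjecture and minimal diagrams of braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove Stallings' conjecture on minimal braid words, which states that a shortest word in the Artin generators remains shortest when its last letter is repeated. For every $n\geq 10$, we give a braid on $n$ strands with two minimal words of length $60$, one ending in $\si_1$ and the other in $\si_1^{-1}$. The braid is a parallel of a six-strand braid. Minimality follows from a lower bound on negative crossings, which is obtained by applying adequacy to a homological form of the Kauffman bracket.
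\end{abstract}

\maketitle

\section*{Introduction}
A word in the generators $\si_1^{\pm1},\ldots,\si_{n-1}^{\pm1}$ of the braid group $B_n$ is called \emph{minimal} if no shorter word represents the same braid. Minimal words are thus the braid diagrams with the fewest crossings. Stallings conjectured that if a minimal word $W$ ends in the letter $\si_i^{\varepsilon}$, where $\varepsilon=\pm1$, then $W\si_i^{\varepsilon}$ is also minimal. This is Problem 1.8 in Kirby's list \cite{Kirby}. It predicts that lengthening the final twist of a minimal diagram never makes a simplification possible.

The analogous statement for reduced alternating link diagrams is true. Lengthening a twist keeps such a diagram reduced and alternating, so it stays minimal by the theorem of Kauffman, Murasugi, and Thistlethwaite \cite{Kauffman,Murasugi,Thistlethwaite}. For braids, Berger found minimal words for all elements of $B_3$ \cite{Berger}, and the conjecture for $n=3$ follows from Sabalka's description of the full set of minimal words \cite{Sabalka}. It also holds for homogeneous words, since all of them are minimal \cite{AM}. For large $n$, minimal words are poorly understood, and Paterson and Razborov showed that recognizing them is co-NP-complete when $n$ is part of the input \cite{PR}. To our knowledge, the conjecture had not been decided for any $n\geq4$.

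Our main result is that Stallings' conjecture is false (see Theorem \ref{thm:main} and Corollary \ref{cor:main}).

\begin{theorem*}
For every $n\geq 10$, some braid in $B_n$ has both a minimal word ending in $\si_1$ and a minimal word ending in $\si_1^{-1}$. Neither word remains minimal when its last letter is repeated.
\end{theorem*}

The approach resembles Boden and Karimi's proof of the first two Tait conjectures for links in thickened surfaces \cite{BK}. They use Krushkal's homological bracket \cite{Krushkal}, in which the homology carried by a state is recorded separately and only the homologically trivial part affects the degree. They define adequacy accordingly, and then pass to parallels, following Stong \cite{Stong}, to bound the number of negative crossings in any diagram of the link. We use similar ingredients, but the braid in our example is not treated as a single adequate diagram. Instead, adequacy is applied to its three-strand sub-braids, where the homological part of the extreme term determines the \emph{order} in which crossings occur (Proposition \ref{prop:unique}). Parallels with unequal multiplicities make it expensive to depart from these orders, and we show that the orders leave no room for one further strand (Theorem \ref{thm:negative}).

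Several of the tools are older. Adequacy is due to Lickorish and Thistlethwaite \cite{LT}, and for braids the homological bracket is the familiar Temperley--Lieb representation \cite{Kauffman}. Proposition \ref{prop:unique} can also be deduced from Garside's embedding theorem for positive braids \cite{Garside}. Parallel strands were used as weights, together with linking numbers, by Paterson and Razborov \cite{PR}, and later for links by de Mesmay, Schaefer, and Sedgwick \cite{dMSS}. What is new here is the example and the lower bound for it.

The paper is organized as follows. Section \ref{sec-1} reviews braid diagrams and expresses the length of a parallel as a weighted crossing number (Lemma \ref{lemma:parallel}). In Section \ref{sec-2}, we set up the bracket and apply it to positive three-strand braids. In Section \ref{sec-3}, we introduce two six-strand words and show that they represent the same braid (Proposition \ref{prop:equal}). Section \ref{sec-4} contains the lower bound. In Section \ref{sec-5}, we deduce the main theorem, write out the ten-strand words, and pose two problems.

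\bigskip
\noindent\emph{Notation.} Words are read from left to right. In $\si_i$, the strand in position $i$ passes over the strand in position $i+1$. The length of a minimal word for a braid $\be$ is denoted $|\be|$.

\section{Braid diagrams and their parallels}\label{sec-1}
In this section, we fix terminology for crossings and sub-braids, and we compute the length of a parallel.

\subsection{Braid diagrams}
We identify a word $W$ with its diagram and regard its letters as crossings that occur at successive times. Strands are named according to their initial positions. A crossing between the strands $x$ and $y$ is called an \emph{$xy$-crossing}. It is \emph{positive} or \emph{negative} according to the exponent of its letter, and a word is positive if all its crossings are.

Let $\nu_W(x,y)$ be the number of negative $xy$-crossings, and let $\ell(x,y)$ be the number of positive ones minus $\nu_W(x,y)$. The integer $\ell(x,y)$ is unchanged by the braid relations, so it depends only on the braid. The total number of $xy$-crossings in $W$ is
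\begin{equation}\label{eqn:count}
n_W(x,y)=\ell(x,y)+2\nu_W(x,y).
\end{equation}

We write $x<y$ at a given time if $x$ then lies to the left of $y$. This relation changes precisely at the $xy$-crossings. Since only adjacent strands can cross, we have the following observation.

\begin{remark}\label{rem:side}
At the time of an $xy$-crossing, every other strand lies either to the left of both $x$ and $y$ or to the right of both.
\end{remark}

Given a set $I$ of strands, the \emph{restriction} $W|_I$ is the word obtained by erasing all other strands. Its crossings keep their signs and their order. Erasing strands is compatible with isotopy, so the braid represented by $W|_I$ depends only on the braid represented by $W$.

\subsection{Parallels}
Let $\rr=(r_x)$ assign a positive integer to each strand $x$.

\begin{definition}
The \emph{$\rr$-parallel} $W^\rr$ is obtained from $W$ by replacing each strand $x$ with $r_x$ strands running side by side. Each $xy$-crossing becomes a block of $r_xr_y$ crossings of the same sign.
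\end{definition}

We call $r_xr_y$ the \emph{weight} of an $xy$-crossing. The number of letters in $W^\rr$ is
\[
\|W\|=\sum_{\{x,y\}} r_xr_y\, n_W(x,y).
\]
The braid relations remain valid for bands of parallel strands. Hence if $W$ represents $\be$, then the braid $\be^\rr$ represented by $W^\rr$ depends only on $\be$ and $\rr$.

\begin{lemma}\label{lemma:parallel}
The length $|\be^\rr|$ is the minimum of $\|W\|$ over all words $W$ representing $\be$.
\end{lemma}

\begin{proof}
Each $W^\rr$ represents $\be^\rr$, so $|\be^\rr|$ is at most this minimum.

Conversely, let $Q$ be any word for $\be^\rr$. For each strand $x$ of $\be$, choose one of its $r_x$ copies, uniformly and independently. Restricting $Q$ to the chosen strands gives a word $W$ for $\be$. A crossing of $Q$ between copies of distinct strands $x$ and $y$ survives with probability $1/(r_xr_y)$, and it then contributes $r_xr_y$ to $\|W\|$. A crossing between two copies of the same strand never survives. The expected value of $\|W\|$ is therefore at most the number of letters in $Q$, and so some choice has $\|W\|$ at most this number.
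\end{proof}

\section{The homological bracket of a braid}\label{sec-2}
In this section, we adapt the bracket and the notion of adequacy from \cite[\S2]{BK} to braid diagrams. We use them to show that certain three-strand braids have only one positive word.

\subsection{States and their homology}
Draw a word $W$ on $m$ strands in a rectangle $R$, and let $P\subset\partial R$ be the set of its $2m$ endpoints. The $A$-smoothing of $\si_i$ leaves the strands in positions $i$ and $i+1$ uncrossed, and the $B$-smoothing is the cap-and-cup diagram $E_i$. For $\si_i^{-1}$ the two are interchanged.

A \emph{state} $S$ is obtained by smoothing every crossing. Let $|S|_A$ and $|S|_B$ be the numbers of smoothings of each kind. The state consists of $m$ arcs and some number $k(S)$ of circles. The circles are null-homologous. The arcs span a subspace $h(S)\subset H_1(R,P;\ZZ/2)$, and knowing $h(S)$ is equivalent to knowing how the arcs pair up the points of $P$. With one formal variable $z_h$ for each subspace $h$, set
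\[
\lb W\rb=\sum_S A^{|S|_A-|S|_B}(-A^2-A^{-2})^{k(S)}\,z_{h(S)}.
\]
This is the image of $W$ in the Temperley--Lieb algebra, written in the basis of crossingless pairings. It depends only on the braid represented by $W$ \cite{Kauffman}. We write $d_{\min}$ for the lowest degree in $A$.

\subsection{Adequate words}
Let $S_B$ be the state with only $B$-smoothings. For a crossing $\chi$, let $S_\chi$ be the state whose only $A$-smoothing is at $\chi$.

\begin{definition}[{cf.\ \cite{BK}}]
A word is \emph{$B$-adequate} if $k(S_\chi)\leq k(S_B)$ for every crossing $\chi$.
\end{definition}

\begin{lemma}\label{lemma:degree}
Suppose $W$ has $N$ letters, and set $d=-N-2k(S_B)$.
\begin{itemize}
\item[(i)] We have $d_{\min}\lb W\rb\geq d$. A state $S$ contributes in degree $d$ only if $k(S_\chi)=k(S_B)+1$ for every crossing $\chi$ at which $S$ has an $A$-smoothing.
\item[(ii)] If $W$ is $B$-adequate, then the part of $\lb W\rb$ of lowest degree is $\pm A^dz_{h(S_B)}$.
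\end{itemize}
\end{lemma}

\begin{proof}
Changing one smoothing changes $k$ by at most one. Suppose $S$ has $j\geq1$ smoothings of type $A$, one of them at $\chi$. Then
\[
k(S)\leq k(S_\chi)+j-1\leq k(S_B)+j.
\]
The lowest degree contributed by $S$ is $-N+2j-2k(S)$. This is at least $d$, and equality forces $k(S_\chi)=k(S_B)+1$. The lowest term contributed by $S_B$ is $(-1)^{k(S_B)}A^dz_{h(S_B)}$. Both statements follow.
\end{proof}

\subsection{Positive words on three strands}
A \emph{syllable} of a positive word is a maximal run of equal letters.

\begin{definition}
A positive word in $\si_1,\si_2$ is \emph{taut} if it has at most two syllables, or if it has three syllables and the middle one has length at least two.
\end{definition}

\begin{proposition}\label{prop:unique}
If $W$ is taut and $W'$ is a positive word representing the same element of $B_3$, then $W'=W$ letter for letter.
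\end{proposition}

\begin{proof}
Consider first any positive word with $N\geq1$ letters and $s$ syllables. Its state $S_B$ is the corresponding product of the diagrams $E_1$ and $E_2$. The product $E_iE_i$ is $E_i$ together with a circle, while $E_1E_2E_1=E_1$ and $E_2E_1E_2=E_2$. Thus $k(S_B)=N-s$, and the bound in Lemma \ref{lemma:degree} is $d=-3N+2s$. If the word begins with $\si_i$ and ends with $\si_j$, then the arcs of $S_B$ form $E_i$ when $i=j$ and $E_iE_j$ when $i\neq j$. These four pairings are distinct, so $h(S_B)$ determines the first letter.

The state $S_\chi$ is obtained by omitting one factor from the product. If that factor lies in a syllable of length at least two, then $k$ drops by one. If it is an entire first or last syllable, then $k$ is unchanged. Hence taut words are $B$-adequate.

A positive word with at most three syllables that is not taut has the form $\si_i^{u}\si_j\si_i^{v}$, with $i\neq j$ and $u,v\geq1$. Only its middle crossing $\chi$ has $k(S_\chi)=k(S_B)+1$. By Lemma \ref{lemma:degree} (i), only $S_B$ and $S_\chi$ contribute in degree $-3N+6$. Both have arcs $E_i$, and their numbers of circles differ by one, so their contributions cancel. Such a word therefore has $d_{\min}>-3N+6$.

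Now let $W$ and $W'$ be as in the statement. They have the same length $N$, namely the exponent sum of the braid. We argue by induction on $N$, the case $N=0$ being trivial. Let $s$ and $s'$ be their numbers of syllables. Then
\[
-3N+2s'\leq d_{\min}\lb W'\rb=d_{\min}\lb W\rb=-3N+2s\leq-3N+6.
\]
Thus $s'\leq3$, and $W'$ is taut by the previous paragraph. By Lemma \ref{lemma:degree} (ii), the two words have the same $h(S_B)$, so they begin with the same letter. Deleting the first letter of a taut word leaves a taut word, and the induction hypothesis completes the proof.
\end{proof}

\section{Two diagrams of a six-strand braid}\label{sec-3}
In this section, we define the braid on which the counterexample is based and record its crossing data.

\subsection{The two words}
In $B_6$, let $Y=\si_5^{-1}\si_4^2\si_3^2\si_5\si_4$, and define
\begin{align*}
U&=\si_2^{-1}\si_3^{-1}\si_1^2\si_2^2\cdot\si_4\si_3^2\si_4\cdot\si_2\si_3\si_1\si_2\cdot Y\cdot\si_1,\\
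V&=\si_1\si_2^2\si_3^2\si_4^2\cdot\si_3\si_2\cdot Y\cdot\si_1\si_2^{-1}\si_3^2\si_2\si_1^{-1}.
\end{align*}
Each word has $22$ letters.

\begin{proposition}\label{prop:equal}
The words $U$ and $V$ represent the same braid $\be\in B_6$.
\end{proposition}

\begin{proof}
We use two standard consequences of the braid relations:
\begin{align}
\si_i^{-1}\si_j^2\si_i&=\si_j\si_i^2\si_j^{-1} &&\text{for } |i-j|=1,\label{eqn:conj}\\
\si_i(\si_v\si_{v-1}\cdots\si_u)&=(\si_v\si_{v-1}\cdots\si_u)\si_{i+1} &&\text{for } u\leq i<v.\label{eqn:shift}
\end{align}
Applying \eqref{eqn:shift} with $\si_3\si_2\si_1$ and with $\si_5\si_4\si_3$, respectively, gives
\begin{align}
\si_2^{-1}\si_3^{-1}\si_1^2\si_2^2\si_3&=\si_1\si_2^2\si_3^2\si_1^{-1}\si_2^{-1},\label{eqn:start}\\
Y&=\si_4\si_3\,\si_5^2\si_4^2\,\si_3^{-1}.\label{eqn:Y}
\end{align}

Set $X=\si_2\si_3\si_1\si_2=\si_2\si_1\si_3\si_2$ and $Z=\si_4\si_3^2\si_4$. Then $\si_3X=X\si_1$, the braid $Z$ commutes with $\si_3$, and $Y$ commutes with $\si_1$. Moving the last letter of $U$ to the left past $Y$, $X$, and $Z$, and then applying \eqref{eqn:start}, we obtain
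\begin{equation}\label{eqn:U}
U=\si_1\si_2^2\si_3^2\cdot\si_1^{-1}\si_2^{-1}ZX\cdot Y.
\end{equation}

By \eqref{eqn:conj}, we have $Z=\si_4^2\cdot\si_3\si_4^2\si_3^{-1}$. Let $F=X^{-1}\si_4^2X$. Since $\si_3X=X\si_1$, it follows that $ZX=\si_4^2X\si_1F\si_1^{-1}$, and therefore
\begin{equation}\label{eqn:ZX}
\si_1^{-1}\si_2^{-1}ZX=\si_4^2\si_3\si_2\cdot\si_1F\si_1^{-1}.
\end{equation}
Since $\si_4$ commutes with $\si_1$ and $\si_2$, two more applications of \eqref{eqn:conj} give
\[
F=\si_2^{-1}\si_3^{-1}\si_4^2\si_3\si_2=\si_4\si_2^{-1}\si_3^2\si_2\si_4^{-1}=\si_4\si_3\si_2^2\si_3^{-1}\si_4^{-1}.
\]
Combining this with \eqref{eqn:Y}, we find that
\begin{equation}\label{eqn:FY}
FY=\si_4\si_3\,\si_5^2\si_4^2\,\si_2^2\si_3^{-1}=Y\si_3\si_2^2\si_3^{-1}=Y\si_2^{-1}\si_3^2\si_2.
\end{equation}
Equations \eqref{eqn:U}, \eqref{eqn:ZX}, and \eqref{eqn:FY} now yield
\[
U=\si_1\si_2^2\si_3^2\si_4^2\si_3\si_2\cdot\si_1FY\si_1^{-1}
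=\si_1\si_2^2\si_3^2\si_4^2\si_3\si_2\cdot Y\cdot\si_1\si_2^{-1}\si_3^2\si_2\si_1^{-1}=V. \qedhere
\]
\end{proof}

\subsection{Calculations}
Name the strands of $\be$ so that their initial order is
\[
a<p<b<q<e<c.
\]
Their final order is then $p<q<a<e<b<c$. The crossings of the two words, in order and with a bar over each negative one, are
\begin{align*}
U:\quad&\ov{bp},\ \ov{pq},\ ab,\ ab,\ bq,\ bq,\ ep,\ eq,\ eq,\ ep,\ bq,\\
&bp,\ aq,\ ap,\ \ov{ce},\ bc,\ bc,\ ab,\ ab,\ ce,\ be,\ pq;\\[1mm]
V:\quad&ap,\ ab,\ ab,\ bq,\ bq,\ eq,\ eq,\ bq,\ aq,\ \ov{ce},\ bc,\\
&bc,\ ab,\ ab,\ ce,\ be,\ pq,\ \ov{ap},\ ep,\ ep,\ ap,\ \ov{pq}.
\end{align*}
From the second list we read off four restrictions:
\begin{equation}\label{eqn:sub}
\begin{aligned}
V|_{\{a,b,c\}}&=\si_1^2\si_2^2\si_1^2, &\qquad V|_{\{b,q,c\}}&=\si_1^3\si_2^2,\\
V|_{\{a,b,q\}}&=\si_1^2\si_2^3\si_1\cdot\si_2^2, & V|_{\{b,q,e\}}&=\si_1^2\si_2^2\si_1\cdot\si_2.
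\end{aligned}
\end{equation}

From now on, the multiplicities are
\[
r_a=r_b=2,\qquad r_e=3,\qquad r_c=r_p=r_q=1,
\]
so that $\be^\rr\in B_{10}$. Table \ref{table1} gives the signed count and the weight for each pair of strands.

\begin{table}[ht]
\begin{tabular}{c|ccccccccccccccc}
$xy$&$ab$&$ac$&$ae$&$ap$&$aq$&$bc$&$be$&$bp$&$bq$&$ce$&$cp$&$cq$&$ep$&$eq$&$pq$\\ \hline
$\ell(x,y)$&4&0&0&1&1&2&1&0&3&0&0&0&2&2&0\\
$r_xr_y$&4&2&6&2&2&2&6&2&2&3&1&1&3&3&1
\end{tabular}
\vspace{3mm}
\caption{Signed crossing counts and weights for $\be$.}\label{table1}
\end{table}

The table gives $\sum r_xr_y\,\ell(x,y)=48$. By \eqref{eqn:count}, every word $W$ for $\be$ satisfies
\begin{equation}\label{eqn:48}
\|W\|=48+2\nu(W),\qquad\text{where}\quad\nu(W)=\sum_{\{x,y\}}r_xr_y\,\nu_W(x,y).
\end{equation}
Each of $U$ and $V$ has three negative crossings, of weights $1$, $2$, and $3$. Thus $\nu(U)=\nu(V)=6$ and $\|U\|=\|V\|=60$.

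\begin{remark}
The following picture illustrates the example, although it is not used in the proof. In each word, the two $pq$-crossings would cancel if the other strands were erased. The arcs of $p$ and $q$ between them form a loop that is homologically nontrivial in the complement of the other strands, much like the loops that make a crossing essential in \cite{BK}. In $U$ this loop links $b$, and in $V$ it links $e$. The two obstructions leave the final crossing with opposite signs.
\end{remark}

\section{A lower bound on negative crossings}\label{sec-4}
In this section, we show that $U$ and $V$ minimize the total weight of the negative crossings.

\begin{theorem}\label{thm:negative}
Every word $W$ representing $\be$ has $\nu(W)\geq6$.
\end{theorem}

\begin{proof}
Suppose that $\nu(W)\leq5$. We use Table \ref{table1}, Equation \eqref{eqn:count}, and Remark \ref{rem:side} throughout.

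The pairs $ae$ and $be$ have weight $6$, so they have no negative crossings. Hence $a<e$ at all times, and there is exactly one $be$-crossing. Let $\tau$ be its time. We have $b<e$ before $\tau$ and $a<e<b$ after $\tau$. In particular,
\begin{equation}\label{eqn:tau}
\text{every $ab$-crossing occurs before $\tau$.}
\end{equation}

\smallskip
\noindent\emph{Step 1. There is a negative $ce$-crossing.}
If not, then $c$ and $e$ never cross, so $a<e<c$ at all times. Before $\tau$, both $a$ and $b$ lie to the left of $c$. After $\tau$, both $b$ and $c$ lie to the right of $a$. Thus $W|_{\{a,b,c\}}$ consists of $ab$-crossings $\si_1^{\pm1}$ followed by $bc$-crossings $\si_2^{\pm1}$, and it represents $\si_1^4\si_2^2$. By \eqref{eqn:sub}, this braid is also represented by the taut word $\si_1^2\si_2^2\si_1^2$. This contradicts Proposition \ref{prop:unique}.

\smallskip
\noindent\emph{Step 2. There is a negative $ap$-crossing or a negative $bp$-crossing.}
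If not, then $p<b$ at all times, and there is exactly one $ap$-crossing. Let $t$ be the time of an $ep$-crossing. Since $a<e$, we have $a<p$ at time $t$, so the $ap$-crossing comes later. Hence $a<p<b$ at all times up to $t$, and no $ab$-crossing precedes $t$. On the other hand, $p<b$ implies $e<b$ at time $t$, so $t>\tau$. By \eqref{eqn:tau}, every $ab$-crossing precedes $t$. This is impossible, because $\ell(a,b)=4$.

\smallskip
The crossings found in Steps 1 and 2 have weights $3$ and $2$. Since $\nu(W)\leq5$, they are the only negative crossings of $W$. It follows that $p<q$ at all times, and that the restrictions of $W$ to the four triples in \eqref{eqn:sub} are positive words.

\smallskip
\noindent\emph{Step 3. The order of the crossings.}
Proposition \ref{prop:unique} gives
\[
W|_{\{a,b,c\}}=\si_1^2\si_2^2\si_1^2\quad\text{and}\quad W|_{\{b,q,c\}}=\si_1^3\si_2^2.
\]
So all three $bq$-crossings precede the $bc$-crossings, which in turn precede the third $ab$-crossing. At the third $ab$-crossing we therefore have $q<b$, and hence $q<a$. Thus the unique $aq$-crossing has also occurred by then.

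It follows that $W|_{\{a,b,q\}}$ ends with $\si_2^2$, coming from the last two $ab$-crossings. By \eqref{eqn:sub}, its remaining letters represent the same braid as the taut word $\si_1^2\si_2^3\si_1$. By Proposition \ref{prop:unique}, they spell that word. The crossings among $a,b,q$ thus occur in the order
\begin{equation}\label{eqn:order1}
ab,\ ab,\ bq,\ bq,\ bq,\ aq,\ ab,\ ab,
\end{equation}
and by \eqref{eqn:tau} all of them precede $\tau$.

At each $eq$-crossing we have $a<e$, and hence $a<q$. So both $eq$-crossings precede the $aq$-crossing, and they too precede $\tau$. Consequently $W|_{\{b,q,e\}}$ ends with the $be$-crossing, which is the letter $\si_2$ because $q<b$ at that time. By \eqref{eqn:sub} and Proposition \ref{prop:unique}, its remaining letters spell the taut word $\si_1^2\si_2^2\si_1$. The crossings among $b,q,e$ thus occur in the order
\begin{equation}\label{eqn:order2}
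bq,\ bq,\ eq,\ eq,\ bq,\ be.
\end{equation}

\smallskip
\noindent\emph{Step 4. The position of $p$.}
Let $t_1$ be the time of the first $ab$-crossing, let $t_2$ be a time between the first two $bq$-crossings at which no crossing occurs, and let $t_3$ be the time of an $ep$-crossing. Since $p<q$ always, we have $e<q$ at time $t_3$, so $t_3$ lies between the two $eq$-crossings. By \eqref{eqn:order1} and \eqref{eqn:order2},
\[
t_1<t_2<t_3<\tau.
\]

At time $t_2$ we have $p<q<b$. At time $t_3$ we have $b<e$, and hence $b<p$. At the end of the word we have $p<b$ again. So there are at least two $bp$-crossings after $t_2$. Since $\ell(b,p)=0$, the negative crossing from Step 2 must be a $bp$-crossing. Thus $W$ has exactly two $bp$-crossings and exactly one $ap$-crossing.

Both $bp$-crossings occur after $t_2$, so $p<b$ at time $t_1$. At time $t_3$ we have $a<e$, and hence $a<p$. So the $ap$-crossing occurs after $t_3$, and $a<p$ at time $t_1$. Therefore $p$ lies between $a$ and $b$ at the time of an $ab$-crossing, which contradicts Remark \ref{rem:side}.
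\end{proof}

\section{Stallings' conjecture}\label{sec-5}
In this section, we pass to parallels and deduce the main result. For $n\geq10$, let $\gamma\in B_n$ be the braid $\be^\rr$ with $n-10$ straight strands added on the right.

\begin{theorem}\label{thm:main}
The braid $\gamma$ has length $60$. The words $U^\rr$ and $V^\rr$ are minimal words for $\gamma$, and they end in $\si_1$ and $\si_1^{-1}$, respectively.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:equal}, both words represent $\gamma$, and each has $60$ letters. Lemma \ref{lemma:parallel}, Equation \eqref{eqn:48}, and Theorem \ref{thm:negative} give $|\be^\rr|\geq48+2\cdot6=60$. Restricting any word for $\gamma$ to its first ten strands produces a word for $\be^\rr$ that is no longer, so $|\gamma|\geq60$ as well.

The last crossing of each of $U$ and $V$ is a $pq$-crossing in positions $1$ and $2$. Since $r_p=r_q=1$, it remains a single letter in the parallel.
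\end{proof}

\begin{corollary}\label{cor:main}
Stallings' conjecture fails in $B_n$ for every $n\geq10$. More precisely,
\[
|\gamma\si_1^{-1}|=59,\qquad|\gamma|=60,\qquad|\gamma\si_1|=59.
\]
\end{corollary}

\begin{proof}
Deleting the last letter of $U^\rr$ or of $V^\rr$ gives a word of length $59$ for $\gamma\si_1^{-1}$ or $\gamma\si_1$, respectively. Neither braid has a shorter word, since $|\gamma|=60$. The word $U^\rr$ is minimal and ends in $\si_1$, but $U^\rr\si_1$ has $61$ letters and represents a braid of length $59$. The same applies to $V^\rr\si_1^{-1}$.
\end{proof}

\begin{example}
We write out the ten-strand words, using $i$ for $\si_i$ and $\bar\imath$ for $\si_i^{-1}$. The subword $Y$ becomes
\[
Y'=\bar9\,\bar8\,\bar7\;\,6\,5\,5\,6\;\,(4\,3\,5\,4)^2\;\,7\,8\,9\;\,6\,5\,7\,6\,8\,7,
\]
and the two minimal words for $\gamma$ are
\begin{align*}
U^\rr&=\bar3\,\bar4\,\bar5\;\,(2\,1\,3\,2)^2\;\,4\,3\,3\,4\;\,6\,7\,8\,5\,6\,7\,7\,6\,5\,8\,7\,6\;\,4\,3\,5\,4\,2\,1\,3\,2\;\,Y'\;\,1,\\
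V^\rr&=2\,1\;\,(3\,2\,4\,3)^2\;\,5\,4\,4\,5\;\,6\,7\,8\,8\,7\,6\;\,5\,4\,3\,2\;\,Y'\;\,1\,\bar2\,\bar3\;\,4\,5\,6\,6\,5\,4\;\,3\,2\,\bar1.
\end{align*}
\end{example}

\begin{remark}
Charney and Paris proved that a standard parabolic subgroup of an Artin group is convex in the word metric of the standard generators \cite{CP}. Hence the analogue of Stallings' conjecture fails in every Artin group with a standard parabolic subgroup of type $A_9$.
\end{remark}

We do not claim that ten is the smallest possible number of strands.

\begin{problem}
For which $n$ with $4\leq n\leq9$ does Stallings' conjecture hold in $B_n$?
\end{problem}

Corollary \ref{cor:main} shows that length is not a convex function on the coset $\gamma\langle\si_1\rangle$. It is natural to ask how far from convex it can be.

\begin{problem}
Given $m\geq2$, is there a braid $\delta$ such that $|\delta\si_1^{j}|=|\delta|-|j|$ for all $-m\leq j\leq m$?
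\end{problem}

\end{document}
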